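\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,parskip,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GMLQ}{GMLQ}
\DeclareMathOperator{\maj}{\texttt{maj}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A direct proof of the twisted multiline queue formula\\ for Macdonald polynomials at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiline queues link the exclusion process on a circle to Macdonald polynomials. Mandelshtam--Valencia-Porras (2024) showed that the $q$-Whittaker polynomial $P_\lambda(X;q,0)$ is the generating function of a major index on \emph{twisted multiline queues}, whose row sizes are the parts of $\lambda'$ in any prescribed order. Their proof identifies this statistic with an energy function, sorts the rows using the invariance of the energy under the combinatorial $R$-matrix, and then applies the formula of Corteel--Mandelshtam--Williams (2018).

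We give a short proof that uses none of these steps and treats all orders of the rows at once. By rotating the circle, and by gluing two adjacent sites, we show that the generating function is an eigenfunction of Macdonald's difference operators at $t=0$. The only outside input is the textbook description of Macdonald polynomials as eigenfunctions of these operators.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Particle systems on a circle are a source of combinatorial formulas for the Macdonald polynomials $P_\lambda(X;q,t)$ \cite{Mac95}. Ferrari and Martin \cite{FM07} introduced \emph{multiline queues} to describe the stationary distribution of the multispecies totally asymmetric simple exclusion process. Cantini, de Gier, and Wheeler \cite{CGW15} connected the partially asymmetric process to $P_\lambda(X;q,t)$, and Corteel, Mandelshtam, and Williams \cite{CMW22} then expressed $P_\lambda(X;q,t)$ as a weighted sum over multiline queues. At $t=0$, the weights become monomials and the sum is the \emph{$q$-Whittaker polynomial}.

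An ordinary, or \emph{straight}, multiline queue has weakly decreasing row sizes from bottom to top. Arita, Ayyer, Mallick, and Prolhac \cite{AAMP11} extended the Ferrari--Martin algorithm to arbitrary row sizes. Aas, Grinberg, and Scrimshaw \cite{AGS20} proved that the resulting \emph{twisted multiline queues} give the same stationary distribution; see also \cite{MS24}. Mandelshtam and Valencia-Porras \cite{MV24} defined a statistic $\maj_G$ on these objects, and their main theorem is the formula
\begin{equation}\label{eq:main}
P_\lambda(x_1,\ldots,x_n;q,0)=\sum_{M\in\GMLQ(\alpha,n)}q^{\maj_G(M)}x^M,
\end{equation}
in which the sequence $\alpha$ of row sizes may be any rearrangement of $\lambda'$.

The proof in \cite[Section 4.4]{MV24}, which is the only one we know of, has three stages. A telescoping computation identifies $\maj_G$ with the energy function on a tensor product of Kirillov--Reshetikhin crystals. The invariance of the energy under the combinatorial $R$-matrix \cite{NY97} then reduces \eqref{eq:main} to the straight case. Finally, the straight case is quoted from \cite{CMW22}, where it is proved for general $t$ using nonsymmetric Macdonald polynomials. (It can also be obtained from \cite{NY97} and the charge formula of Lascoux and Sch\"utzenberger \cite{LS78}.)

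The purpose of this article is to prove \eqref{eq:main} without any of these stages. Let $G$ be its right hand side, and write $G=\sum_\mu F_\mu$ according to the word $\mu$ that labels the bottom row. Gluing two adjacent sites shows that $G$ is symmetric, and that the Weyl symmetrizer $\pi$ annihilates $F_\mu$ unless $\mu=\lambda$. Rotating the circle shows that
\[
G(x_1,\ldots,x_p,qx_{p+1},\ldots,qx_n)=\sum_\mu q^{\mu_{p+1}+\cdots+\mu_n}F_\mu .
\]
After we apply $\pi$, a single term is left on the right, and the identity becomes Macdonald's eigenvalue equation at $t=0$. The sizes of different rows are never compared, so the straight case is proved along with all the others. In particular, we neither use nor reprove the statement of \cite{MV24} that the $R$-matrix preserves the $\maj_G$ of each individual queue.

The closest earlier argument is that of \cite{CMW22}. From it we take the plan of refining by the bottom row, proving a cyclic relation, and proving exchange relations by induction on the rows. These relations are the quantum Knizhnik--Zamolodchikov equations in the form of \cite{KT07,CGW15}, and passing from their solutions to eigenfunctions of Macdonald's operators is the idea of the Cherednik--Matsuo correspondence \cite{Che92,Sto11}. The effect on the bottom row of moving particles between adjacent columns has also been studied with crystal operators \cite{MNS26,MV26}. The simplification here has two sources. The gluing argument gives the exchange relations directly for rows of any size. Moreover, at $t=0$ the symmetrizer replaces the Hecke algebra and the nonsymmetric theory.

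In Section~\ref{sec:prelim}, we recall Macdonald's eigenvalue equation and set $t=0$ in it. In Section~\ref{sec:gmlq}, we define twisted multiline queues and their major index. In Section~\ref{sec:proof}, we carry out the rotation and the gluing, and we deduce \eqref{eq:main} as Theorem~\ref{thm:main}.

\section{Preliminaries on partitions and Macdonald operators}\label{sec:prelim}

Fix $n\geq1$, and let $[n]=\{1,\ldots,n\}$ and $X=(x_1,\ldots,x_n)$. We write $\lambda'$ for the conjugate of a partition $\lambda$ and $\ell(\lambda)$ for its length. A partition of length at most $n$ is padded with zeros to have $n$ parts. The weakly decreasing rearrangement of a weak composition $\alpha$ is denoted by $\alpha^+$. A \emph{word} is an element of $\mathbb{Z}_{\geq0}^n$, and its entries are its \emph{letters}.

For $1\leq i<n$, the transposition $s_i=(i\ \ i+1)$ acts on subsets of $[n]$, on the positions of a word, and on the variables. Let $R_i$ be the ring of polynomials in $\mathbb{Q}(q)[X]$ that are fixed by $s_i$. Let $\tau_j$ be the substitution $x_j\mapsto qx_j$.

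\begin{defn}[Weyl symmetrizer]
With $x^\delta=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, set
\[
\pi(f)=\frac{\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(x^\delta f)}{\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(x^\delta)} .
\]
\end{defn}

If $f\in x_{i+1}R_i$, then $x^\delta f$ is fixed by $s_i$ and the numerator vanishes. Thus
\begin{equation}\label{eq:pi}
\pi(f)=f\quad\text{if $f$ is symmetric},\qquad\qquad \pi(f)=0\quad\text{if $f\in x_{i+1}R_i$ for some $i$}.
\end{equation}

We quote the following standard facts. The left hand side of \eqref{eq:mac} is Macdonald's operator $D_n(z;q,t)$, in its determinantal form, applied to $P_\lambda$.

\begin{theorem}[{\cite[Chapter VI, Sections 3 and 4]{Mac95}}]\label{thm:mac}
If $\ell(\lambda)>n$, then $P_\lambda(X;q,t)=0$. Otherwise, $P_\lambda=P_\lambda(X;q,t)$ is the monomial symmetric polynomial $m_\lambda$ plus a linear combination of the $m_\nu$ with $\nu<\lambda$ in dominance order, and
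\begin{equation}\label{eq:mac}
\pi\Big(\prod_{j=1}^n(1+zt^{n-j}\tau_j)\,P_\lambda\Big)=\prod_{j=1}^n(1+zt^{n-j}q^{\lambda_j})\;P_\lambda .
\end{equation}
\end{theorem}

The coefficients of $P_\lambda$ have no pole at $t=0$ (see \cite[Chapter VI, Section 7]{Mac95}), and the $q$-Whittaker polynomial is by definition $P_\lambda(X;q,0)$.

\begin{lemma}\label{lem:char}
Let $\ell(\lambda)\leq n$. Suppose that $G\in\mathbb{Q}(q)[X]$ is symmetric, that its coefficient of $x^\lambda$ is $1$, and that
\begin{equation}\label{eq:eigen}
\pi(\tau_{p+1}\cdots\tau_n\,G)=q^{\lambda_{p+1}+\cdots+\lambda_n}\,G\qquad\text{for }0\leq p\leq n.
\end{equation}
Then $G=P_\lambda(X;q,0)$.
\end{lemma}

\begin{proof}
Take the coefficient of $z^{n-p}$ in \eqref{eq:mac}, divide by $t^{\binom{n-p}{2}}$, and set $t=0$. On each side only the term indexed by $\{p+1,\ldots,n\}$ survives, so $P_\lambda(X;q,0)$ satisfies \eqref{eq:eigen}. By unitriangularity, the $P_\nu(X;q,0)$ with $\ell(\nu)\leq n$ are therefore a basis of the symmetric polynomials consisting of joint eigenfunctions. Their eigenvalues determine $\nu$. Hence $G$ is a multiple of $P_\lambda(X;q,0)$, and the coefficient of $x^\lambda$ shows that the multiple is $1$.
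\end{proof}

\section{Twisted multiline queues and the major index}\label{sec:gmlq}

Place the \emph{sites} $1,\ldots,n$ from left to right on a circle. Edge $p$ joins site $p$ to site $p+1$, with indices modulo $n$, and edge $n$ is the \emph{wrapping edge}. A \emph{queue} is a subset $B\subseteq[n]$, with weight $x^B=\prod_{j\in B}x_j$. The sites in $B$ are its \emph{particles}, and the other sites are its \emph{anti-particles}.

\begin{defn}[Action of a queue on a word, after \cite{AAMP11,AGS20}]\label{def:action}
Let $w$ be a word and $B$ a queue of size $k$. List the sites in the \emph{priority order} $j_1,\ldots,j_n$, in which $w_{j_1}\geq\cdots\geq w_{j_n}$ and ties are broken from left to right. The letters of $w$ move one at a time, with $w_j$ starting from site $j$. A site is \emph{free} until a letter has stopped there, and \emph{filled} afterwards. There are two independent phases.
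\begin{enumerate}
\item \textbf{Particle phase.} In the order $w_{j_1},\ldots,w_{j_k}$, each letter moves weakly to the right around the circle and stops at the first free particle, where it is increased by $1$.
\item \textbf{Anti-particle phase.} In the order $w_{j_n},\ldots,w_{j_{k+1}}$, each letter moves weakly to the left around the circle and stops at the first free anti-particle.
\end{enumerate}
The resulting word is $B(w)$. The \emph{flux} $h_p(w,B)$ is the sum of the letters of $w$ that cross edge $p$ to the right, minus the sum of those that cross it to the left. We abbreviate $h_n$ to $h$.
\end{defn}

Since the $k$ largest letters go to the particles, we have
\begin{equation}\label{eq:sort}
B(w)^+=w^++(1^k,0^{n-k}),\qquad\text{and}\qquad B(w)_a>B(w)_b\quad\text{if }a\in B,\ b\notin B.
\end{equation}

\begin{defn}[Twisted multiline queues and their major index]\label{def:gmlq}
For a weak composition $\alpha=(\alpha_1,\ldots,\alpha_L)$, let $\GMLQ(\alpha,n)$ be the set of tuples of queues $M=(B_1,\ldots,B_L)$ with $|B_r|=\alpha_r$. We picture $B_r$ as row $r$ of an array, counted from the bottom. Put $w^{(L+1)}=0^n$ and $w^{(r)}=B_r(w^{(r+1)})$ for $r=L,\ldots,1$, and define
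\[
x^M=\prod_{r=1}^L x^{B_r},\qquad \mathfrak{p}(M)=w^{(1)},\qquad \maj_G(M)=\sum_{r=1}^L h(w^{(r+1)},B_r).
\]
\end{defn}

\begin{remark}
This is the statistic of \cite[Sections 3.3 and 4.4]{MV24}, with a label $\ell$ in row $r$ recorded as the letter $\ell-r+1$. There, the particles and anti-particles of the top row have labels $L$ and $L-1$, which become $1$ and $0$. A label is kept when it is passed down to a particle and lowered by $1$ when it is passed down to an anti-particle, which becomes the rule of Definition~\ref{def:action}. A pairing that starts from label $\ell$ in row $r$ contributes $\ell-r+1$ if it wraps to the right and $-(\ell-r+1)$ if it wraps to the left, which is its contribution to $h$.
\end{remark}

\begin{example}
Take $M=(\{2,3\},\{1,4\},\{2,3,4\})$ with $n=4$, an example from \cite{MV24}. Its words are
\[
0\,0\,0\,0\ \xrightarrow{\{2,3,4\}}\ 0\,1\,1\,1\ \xrightarrow{\{1,4\}}\ 2\,1\,0\,2\ \xrightarrow{\{2,3\}}\ 0\,3\,3\,1=\mathfrak{p}(M).
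\]
In the second step, a $1$ wraps to the right and the $0$ wraps to the left. In the third, a $2$ wraps to the right and the $1$ wraps to the left. Thus $\maj_G(M)=(1-0)+(2-1)=2$.
\end{example}

The rule for ties is the only part of the process that depends on where the circle is cut. For the word $B(w)$, the next lemma is \cite[Lemma 2.2]{AGS20}. We follow that proof and keep track of the fluxes as well.

\begin{lemma}\label{lem:ties}
The word $B(w)$ and the fluxes $h_p(w,B)$ do not depend on how ties are broken in the priority order.
\end{lemma}

\begin{proof}
It suffices to swap $j_m$ and $j_{m+1}$ in the order when their letters have the same value $c$.

If $m\neq k$, the two letters move consecutively in the same phase. If they are heading for different free sites, their paths do not change. Otherwise, both travel to the same site, and whichever comes second continues to the next free site of the same kind. In either case the two orders fill the same sites and cross each edge equally often, so the later moves are unaffected.

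If $m=k$, each of the two letters is the last of its phase, so we may make all other moves first. One particle $y$ and one anti-particle $z$ remain free, and in both orders they receive $c+1$ and $c$. Let $I$ be the set of sites strictly between $y$ and $z$, going right from $y$. No letter has entered $I$ from outside, since it would have stopped at $y$ or at $z$. As all sites of $I$ are filled, all letters starting in $I$ have already moved. Hence our two letters start on the complementary arc, and they travel within it to its left end $z$ and its right end $y$. If $d$ of them start to the left of a given edge of this arc, then together they contribute $(d-1)c$ to its flux, whichever letter goes to which end.
\end{proof}

\section{Rotating and gluing on twisted multiline queues}\label{sec:proof}

Fix a partition $\lambda$ with $\ell(\lambda)\leq n$ and a weak composition $\alpha=(\alpha_1,\ldots,\alpha_L)$ with $\alpha^+=\lambda'$. Define
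\[
F_\mu=\sum_{\substack{M\in\GMLQ(\alpha,n)\\ \mathfrak{p}(M)=\mu}}q^{\maj_G(M)}x^M\qquad\text{and}\qquad G=\sum_\mu F_\mu .
\]
By \eqref{eq:sort}, every $\mu$ that occurs is a rearrangement of $\sum_r(1^{\alpha_r},0^{n-\alpha_r})=\lambda$.

\subsection{Rotating the circle}

\begin{lemma}\label{lem:rot}
For $0\leq p\leq n$,
\[
G(qx_{p+1},\ldots,qx_n,x_1,\ldots,x_p)=\sum_\mu q^{\mu_{p+1}+\cdots+\mu_n}F_\mu(x_1,\ldots,x_n).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak{p}(M)=\mu$, let $c$ be the number of particles of $M$ in columns $p+1,\ldots,n$, and let $M'$ be obtained from $M$ by moving these columns to the front. By Lemma~\ref{lem:ties}, the words and fluxes of $M'$ are those of $M$, rotated. Hence $\maj_G(M')=\sum_r h_p(w^{(r+1)},B_r)$.

When a queue $B$ acts on $w$, the sum of the letters at the sites $p+1,\ldots,n$ increases by
\[
h_p(w,B)-h_n(w,B)+|B\cap\{p+1,\ldots,n\}|.
\]
Adding over the rows of $M$ gives $\mu_{p+1}+\cdots+\mu_n=\maj_G(M')-\maj_G(M)+c$. So the term $q^{\maj_G(M')+c}x^M$ that $M'$ contributes to the left hand side equals the term that $M$ contributes to the right hand side.
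\end{proof}

\subsection{Gluing two adjacent sites}

Fix $1\leq i<n$ and write $s=s_i$. Call a pair $(w,B)$ \emph{exceptional} if $w_i<w_{i+1}$ and $B\cap\{i,i+1\}=\{i\}$.

\begin{lemma}\label{lem:glue}
Let $w$ be a word with $w_i\geq w_{i+1}$, let $B$ be a queue, and let $v=B(w)$.
\begin{enumerate}[label=(\roman*)]
\item If $sB=B$, then $v_i\geq v_{i+1}$.
\item If $w'\in\{w,sw\}$, $B'\in\{B,sB\}$, and $(w',B')$ is not exceptional, then $B'(w')\in\{v,sv\}$ and $h(w',B')=h(w,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the action of any queue $C$ on any word $u$. Suppose that $i\in C$. As long as $i$ is free, no letter of the particle phase can pass it, so the only such letter that can visit $i+1$ is the one that starts there. If $i+1\in C$, this letter stops at once. If $u_i\geq u_{i+1}$, it cannot take a turn in this phase until $i$ is filled, because the letter starting at $i$ goes first.

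The anti-particle phase is the mirror image. Suppose that $i+1\notin C$. As long as $i+1$ is free, the only letter of this phase that can visit $i$ is the one that starts there. If $i\notin C$, it stops at once. If $u_i\geq u_{i+1}$, it cannot take a turn in this phase until $i+1$ is filled, because the letter starting at $i+1$ goes first.

For (i), take $(u,C)=(w,B)$. If both sites are particles, then $i$ is filled before $i+1$, hence by a weakly larger letter. If both are anti-particles, then $i+1$ is filled before $i$, hence by a weakly smaller letter.

For (ii), contract edge $i$, so that $i$ and $i+1$ become one double site with two starting letters and two places to fill. If $(u,C)$ is not exceptional, the first two paragraphs show that no letter leaves $i+1$ to the right while $i$ is a free particle, and no letter leaves $i$ to the left while $i+1$ is a free anti-particle. Thus a letter visiting the double site stops there if and only if it contains a free place of the kind the letter is seeking. This rule does not involve the order of the two places, or of the two starting letters, within the double site. Interchanging two unequal adjacent letters does not change the priority of any letter either. Therefore $(w,B)$ and $(w',B')$ give the same process on the contracted circle. This process determines the resulting word up to $s$, and the flux through the wrapping edge.
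\end{proof}

\begin{prop}\label{prop:exchange}
We have $G\in R_i$, and $F_\mu\in x_{i+1}R_i$ whenever $\mu_i<\mu_{i+1}$.
\end{prop}

\begin{proof}
On the free $\mathbb{Q}(q)[X]$-module with a basis element $[w]$ for each word $w$, define linear maps
\[
T_k[w]=\sum_{|B|=k}q^{h(w,B)}x^B\,[B(w)],\qquad\text{so that}\qquad \sum_\mu F_\mu\,[\mu]=T_{\alpha_1}\cdots T_{\alpha_L}[0^n].
\]
Let $U$ be the $R_i$-span of the elements
\[
[w]\qquad\text{and}\qquad\langle w\rangle\coloneqq x_i[w]+x_{i+1}[sw],\qquad\text{for all $w$ with }w_i\geq w_{i+1}.
\]
In every element of $U$, the sum of the coefficients lies in $R_i$, and the coefficient of $[\mu]$ lies in $x_{i+1}R_i$ if $\mu_i<\mu_{i+1}$. Since $[0^n]\in U$, it suffices to show that $T_kU\subseteq U$ for all $k$. Fix $w$ with $w_i\geq w_{i+1}$. We check that each orbit $\{B,sB\}$ contributes an element of $U$ to both $T_k[w]$ and $T_k\langle w\rangle$. Write $v=B(w)$.

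\emph{Case 1: $sB=B$.} Then $f=q^{h(w,B)}x^B$ lies in $R_i$, and $v_i\geq v_{i+1}$ by Lemma~\ref{lem:glue}(i). The contribution to $T_k[w]$ is $f[v]$. By Lemma~\ref{lem:glue}(ii), the contribution to $T_k\langle w\rangle$ is either $f(x_i+x_{i+1})[v]$ or $f\langle v\rangle$. All of these lie in $U$.

\emph{Case 2: $sB\neq B$.} We may assume that $B\cap\{i,i+1\}=\{i\}$. Let $u=B(sw)$. By \eqref{eq:sort}, we have $v_i>v_{i+1}$ and $u_i>u_{i+1}$. By Lemma~\ref{lem:glue}(ii) and \eqref{eq:sort}, the queue $sB$ sends both $w$ and $sw$ to $sv$, with wrapping flux $h(w,B)$. Set
\[
f=q^{h(w,B)}x^{B\setminus\{i\}}\in R_i\qquad\text{and}\qquad g=q^{h(sw,B)}x^{B\setminus\{i\}}\in R_i .
\]
The orbit contributes $f\langle v\rangle\in U$ to $T_k[w]$, and $gx_i[u]+fx_{i+1}[sv]$ to $T_k[sw]$. Its contribution to $T_k\langle w\rangle$ is therefore
\[
fx_i\langle v\rangle+gx_ix_{i+1}[u]+fx_{i+1}^2[sv]
=f(x_i+x_{i+1})\langle v\rangle+x_ix_{i+1}\big(g[u]-f[v]\big)\in U.\qedhere
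\]
\end{proof}

\subsection{Formula for $P_\lambda(X;q,0)$ via the eigenvalue equation}

\begin{theorem}[\cite{MV24}]\label{thm:main}
For every partition $\lambda$, every $n\geq1$, and every weak composition $\alpha$ with $\alpha^+=\lambda'$,
\[
P_\lambda(x_1,\ldots,x_n;q,0)=\sum_{M\in\GMLQ(\alpha,n)}q^{\maj_G(M)}x^M .
\]
\end{theorem}

\begin{proof}
If $\ell(\lambda)>n$, both sides vanish. Otherwise, we verify the hypotheses of Lemma~\ref{lem:char} for $G$.

By Proposition~\ref{prop:exchange}, $G$ is symmetric. Every rearrangement $\mu\neq\lambda$ of $\lambda$ has $\mu_i<\mu_{i+1}$ for some $i$, so $\pi(F_\mu)=0$ by Proposition~\ref{prop:exchange} and \eqref{eq:pi}. In particular, $G=\pi(G)=\pi(F_\lambda)$. By symmetry, the left hand side in Lemma~\ref{lem:rot} equals $\tau_{p+1}\cdots\tau_nG$. Applying $\pi$ gives
\[
\pi(\tau_{p+1}\cdots\tau_n\,G)=q^{\lambda_{p+1}+\cdots+\lambda_n}\,\pi(F_\lambda)=q^{\lambda_{p+1}+\cdots+\lambda_n}\,G,
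\]
which is \eqref{eq:eigen}.

Finally, $x^M=x^\lambda$ means that $\sum_r|B_r\cap[j]|=\lambda_1+\cdots+\lambda_j=\sum_r\min(\alpha_r,j)$ for all $j\in[n]$. This holds exactly when $B_r=\{1,\ldots,\alpha_r\}$ for every $r$. For this $M$, induction on the rows shows that each $w^{(r)}$ is weakly decreasing and that every letter stops at its starting site. Hence $\maj_G(M)=0$, and the coefficient of $x^\lambda$ in $G$ is $1$.
\end{proof}

\begin{example}
Let $n=3$ and $\alpha=(1,2)$, so that $\lambda=(2,1,0)$. The nine twisted multiline queues give
\begin{align*}
F_{210}&=x_1^2x_2+q\,x_1x_2x_3, & F_{201}&=x_1^2x_3, & F_{102}&=x_1x_3(x_2+x_3),\\
F_{120}&=x_1x_2^2, & F_{021}&=x_2x_3(x_1+x_2), & F_{012}&=x_2x_3^2 .
\end{align*}
The polynomials $F_{201}$ and $F_{102}$ lie in $x_3R_2$, and those in the second line lie in $x_2R_1$. The sum of all six is $m_{21}+(2+q)m_{111}$, which equals both $\pi(F_{210})$ and $P_{21}(x_1,x_2,x_3;q,0)$.
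\end{example}

\end{document}
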